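# How accurately can the nodes of the LAGEOS and LARES satellites measure the Lense-Thirring effect in an uncertain geopotential?

Claude

*Autonomous unpublished manuscript*

## Abstract

The bias $\delta\mu$ caused by the even zonal harmonics of the geopotential in a measurement of the Lense-Thirring effect is usually estimated for one observable and up to a finite degree. For LAGEOS, LAGEOS II and LARES, published figures range from about $1\%$ to more than $1{,}000\%$. We determine, to all degrees, the smallest bias that any analysis of the secular node rates can guarantee, whether linear or not. Let the normalized even zonals of degree $\ell\geq6$ be uncertain by $\sigma$, and the first two by at least $2\sigma$. For these three satellites the customary combination is exactly optimal, and $\delta\mu=(9.42-9.69)\times10^9\,\sigma$. When LARES 2 is added, the optimum is $(1.33-1.38)\times10^6\,\sigma$. An explicit combination comes within $4\%$ of it, and its bias is over 13 times smaller than the best obtainable from the nodes of LAGEOS and LARES 2 alone. For an arbitrary finite constellation, the bias can vanish only with a polar orbit or a pair of supplementary orbits. Larger and larger prograde constellations can make it tend to zero, and we find the exact amplification of the other errors that this requires.

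## 1. Introduction

According to general relativity, the rotation of a body contributes a gravitomagnetic term to its gravitational field. One consequence is that the ascending node $\Omega$ of a satellite advances at the rate (Lense & Thirring 1918)

$$\lambda\equiv\dot\Omega_{\rm LT}=\frac{2GS}{c^2a^3(1-e^2)^{3/2}}.\tag{1}$$

Here $S$ is the spin of the body, and $a$ and $e$ are the semimajor axis and the eccentricity of the orbit. For the Earth's laser-ranged satellites considered below, $\lambda$ is 30 to 120 milliarcseconds per year (mas yr$^{-1}$). The even zonal harmonics $J_\ell$ of the geopotential also cause secular node precessions, which are much larger and imperfectly known.

Two remedies have been pursued. Van Patten & Everitt (1976) proposed polar orbits, and Ciufolini (1986) two orbits with supplementary inclinations; ideally, both choices remove every $J_\ell$. Alternatively, $N$ nodes can be combined to remove the first $N-1$ even zonals (Ciufolini 1996). Iorio (2005a) applied this second method to LAGEOS, LAGEOS II and a third satellite.

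For the low orbit of LARES, Iorio (2009a) summed the uncancelled terms up to $\ell=70$ and found $\delta\mu\approx100-1{,}000\%$. He concluded that the high degree zonals would have to be improved by two or three orders of magnitude. Ciufolini et al. (2010), also computing up to $\ell=70$, found the degrees above 26 to be negligible, while Renzetti (2012) raised concerns about those above 60. Ciufolini et al. (2019) put the even zonal error of their measurement at $1.3\%$.

LARES 2 was launched in 2022 into an orbit nearly supplementary to that of LAGEOS. With this pair, Ciufolini et al. (2026) report a total uncertainty of the order of one part in a thousand. The consequences of the mismatch between the two orbits have been debated (Iorio 2025).

An error budget for one observable cannot show that a given accuracy is out of reach, since another observable might do better. In this paper we find the limit itself. Section 2 bounds the precessions at all degrees and gives a criterion of optimality. Section 3 solves the problem for the three satellites of Iorio (2009a), Section 4 adds LARES 2, and Section 5 treats general constellations. To our knowledge, the optimality results and the statements of Section 5 are new. Like Iorio (2009a), we use first-order secular theory with fixed mean elements.

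## 2. The even zonal harmonics to all degrees and the smallest attainable bias

### 2.1. The node precessions

Throughout, $\ell$ is even, $0<i<180$ deg is the inclination, and the perigee distance $q=a(1-e)$ exceeds the Earth's equatorial radius $R$. The disturbing function of degree $\ell$ at latitude $\phi$ is $-GMJ_\ell R^\ell r^{-\ell-1}P_\ell(\sin\phi)$. By the addition theorem, the average of $P_\ell(\sin\phi)$ over the argument of perigee is $P_\ell(0)P_\ell(\cos i)$. Averaging also over the mean anomaly and using Lagrange's equation for the node gives $\dot\Omega=\sum_\ell\dot\Omega_{.\ell}J_\ell$, with

$$\dot\Omega_{.\ell}=\frac{GMR^\ell\langle r^{-\ell-1}\rangle}{h}P_\ell(0)P'_\ell(\cos i)=n\left(\frac Ra\right)^\ell X_\ell(e)\,P_\ell(0)P'_\ell(\cos i),\tag{2}$$

$$X_\ell(e)=\frac{1}{2\pi(1-e^2)^\ell}\int_0^{2\pi}(1+e\cos f)^{\ell-1}df,\qquad 1\leq X_\ell\leq(1-e)^{-\ell}.\tag{3}$$

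Here $n=\sqrt{GM/a^3}$, $h=na^2\sqrt{1-e^2}$, and the brackets denote a time average. Eq. (2) is classical and equivalent to the expansion of Kaula (1966). It can be evaluated by hand from

$$kP'_{k+1}(x)=(2k+1)xP'_k(x)-(k+1)P'_{k-1}(x),\qquad P_0'=0,\quad P'_1=1.$$

For the high degrees we use the sharpened Bernstein inequality (Lorch 1983),

$$|P_k(\cos i)|<\left[\frac{2}{\pi(k+1/2)\sin i}\right]^{1/2},\tag{4}$$

and the identity $(2\ell+1)(1-x^2)P'_\ell=\ell(\ell+1)(P_{\ell-1}-P_{\ell+1})$. With $\nu=\ell+1/2$, they give

$$|P_\ell(0)P'_\ell(\cos i)|\sin^{5/2}i\leq\frac{(1-1/\nu)^{-1/2}+(1+1/\nu)^{-1/2}}{\pi}\leq\frac{2}{\pi\sqrt{1-\nu^{-2}}}.$$

The last expression is below 0.65 for $\ell\geq6$. Hence

$$|\dot\Omega_{.\ell}|\leq\frac{0.65\,n}{\sin^{5/2}i}\left(\frac Rq\right)^\ell,\qquad\ell\geq6.\tag{5}$$

### 2.2. The criterion of optimality

The residual node rates of $N$ satellites are

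$$\delta\dot\Omega^k=\mu\lambda_k+\sum_\ell\dot\Omega^k_{.\ell}\,\delta J_\ell,\qquad\delta J_\ell=-\sqrt{2\ell+1}\;\delta\overline C_{\ell0},\tag{6}$$

where $\mu=1$ in general relativity. We call an error field *admissible* if $|\delta\overline C_{\ell0}|\leq\sigma_\ell$ for every $\ell$, where the $\sigma_\ell$ are positive and bounded. Weights with $\sum_kw_k\lambda_k=1$ give the estimate $\sum_kw_k\delta\dot\Omega^k$ of $\mu$. Its largest error is the usual sum of absolute values,

$$\delta\mu=\sum_\ell|s_\ell|\sigma_\ell,\qquad s_\ell=-\sqrt{2\ell+1}\sum_kw_k\dot\Omega^k_{.\ell}.\tag{7}$$

Let $\delta\mu_{\min}$ be the smallest worst-case error among all functions of the $N$ rates. We say that an error field *mimics* the number $\beta$ if it changes the rate of each node by exactly $\beta\lambda_k$. Then

$$\delta\mu_{\min}=\max\{\beta:\ \text{an admissible field mimics }\beta\}=\min_w\sum_\ell|s_\ell|\sigma_\ell.\tag{8}$$

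This is an instance of Smolyak's lemma in optimal recovery (see Micchelli & Rivlin 1977), and its proof is short. If a field mimics $\beta$, its opposite mimics $-\beta$. The values $\mu=1\pm\beta$ can then produce identical data, so no estimator can guarantee an error below $\beta$.

Conversely, by eq. (5) the admissible rate errors form a compact, convex, symmetric set $\mathcal K\subset\mathbb R^N$. Let $\beta_*$ be the maximum in eq. (8) and $\boldsymbol\lambda=(\lambda_k)$. If $\beta_*=0$, then $\boldsymbol\lambda$ lies outside the span of $\mathcal K$, and we choose $w$ orthogonal to that span. Otherwise, we take a supporting hyperplane of $\mathcal K$ at $\beta_*\boldsymbol\lambda$ within the span. In both cases we obtain normalized weights with $\delta\mu=\beta_*$, which proves eq. (8).

We state numerical results for the reference uncertainties

$$\sigma_\ell=\sigma\quad(\ell\geq6),\qquad\sigma_2\geq2\sigma,\qquad\sigma_4\geq2\sigma.\tag{9}$$

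For comparison, the sigmas of EIGEN-GRACE02S for $\ell=4,6,\dots,20$ are about $(3.9,\,2.0,\,1.5,\,2.1,\,1.2,\,1.2,\,0.9,\,1.0,\,1.1)\times10^{-12}$. These values are from Table 7 of Iorio (2009b), where they include the much smaller formal sigmas of a second model.

## 3. The impact of all the even zonals on LAGEOS, LAGEOS II and LARES

Table 1 lists the orbits, and Table 2 the values of eq. (2).

**Table 1.** Mean elements, from Iorio (2025, Table 1) for L and LR2 and from Ciufolini et al. (2019) for L2 and LR. We use $GM=398{,}600.4418$ km$^3$ s$^{-2}$ and $R=6{,}378.1363$ km, and normalize eq. (1) to 30.68 mas yr$^{-1}$ for LAGEOS.

| Satellite | $a$ (km) | $e$ | $i$ (deg) | $n$ ($10^9$ mas yr$^{-1}$) | $\lambda$ (mas yr$^{-1}$) |
|---|---|---|---|---|---|
| LAGEOS (L) | 12,270.020705 | 0.00403 | 109.8469 | 3023.64 | 30.680 |
| LAGEOS II (L2) | 12,163 | 0.0135 | 52.64 | 3063.63 | 31.505 |
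| LARES (LR) | 7,821 | 0.0008 | 69.5 | 5941.62 | 118.466 |
| LARES 2 (LR2) | 12,266.1359395 | 0.00027 | 70.1615 | 3025.08 | 30.708 |

**Table 2.** The coefficients $\dot\Omega_{.\ell}$ are in $10^9$ mas yr$^{-1}$, and $D_\ell=\dot\Omega^{\rm L}_{.\ell}+\dot\Omega^{\rm LR2}_{.\ell}$ is in $10^6$ mas yr$^{-1}$. The sensitivities $s_\ell$ and $s'_\ell$ refer to the combinations (10) and (14).

| $\ell$ | $\dot\Omega^{\rm L}_{.\ell}$ | $\dot\Omega^{\rm L2}_{.\ell}$ | $\dot\Omega^{\rm LR}_{.\ell}$ | $D_\ell$ | $s_\ell/10^9$ | $s'_\ell/10^6$ |
|---|---|---|---|---|---|---|
| 2 | 416.085 | −767.102 | −2075.80 | −278.743 | 0 | 0 |
| 4 | 154.117 | −55.7208 | −1847.75 | −238.323 | 0 | 0 |
| 6 | 32.9077 | 49.9586 | −912.35 | −93.885 | 1.183 | 0.3764 |
| 8 | 2.3803 | 11.0553 | −95.14 | −19.930 | 0.062 | 0.6174 |
| 10 | −1.4117 | −2.2245 | 307.48 | 0.251 | −1.851 | 0.2647 |
| 12 | −0.7592 | −1.1547 | 349.80 | 2.126 | −2.429 | −0.0087 |
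| 14 | −0.2121 | 0.0034 | 214.56 | 0.984 | −1.658 | −0.0537 |
| 16 | −0.0327 | 0.0882 | 60.44 | 0.265 | −0.505 | −0.0242 |
| 18 | 0.0019 | 0.0125 | −34.26 | 0.035 | 0.302 | −0.0045 |
| 20 | 0.0032 | −0.0049 | −61.09 | −0.007 | 0.569 | 0.0004 |
| 22 | 0.0012 | −0.0017 | −46.14 | | 0.450 | |
| 24 | 0.0003 | 0.0001 | −19.27 | | 0.196 | |
| 26 | 0.0000 | 0.0001 | 1.07 | | −0.011 | |
| 28 | 0.0000 | 0.0000 | 9.60 | | −0.105 | |
| 30 | 0.0000 | 0.0000 | 9.16 | | −0.104 | |

The combination free from $J_2$ and $J_4$ is

$$\delta\dot\Omega^{\rm L}+0.344849\,\delta\dot\Omega^{\rm L2}+0.0730086\,\delta\dot\Omega^{\rm LR},\tag{10}$$

with a relativistic signal of 50.19 mas yr$^{-1}$. Here and below, the weights are defined by the exact cancellation conditions and printed in rounded form. Eq. (5) gives

$$|s_\ell|\leq10^9\sqrt{2\ell+1}\left(6.62\times0.8162^\ell+72\times0.532^\ell\right),\qquad\ell\geq6.\tag{11}$$

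Comparison with geometric series bounds the sum of eq. (11) by $1.7\times10^9$ for $\ell\geq22$, by $0.26\times10^9$ for $\ell\geq32$, and by $8\times10^5$ for $\ell\geq62$. The tabulated $|s_\ell|$ add up to $9.425\times10^9$.

*No analysis of the three node rates does better than eq. (10).* To prove this, put $\delta\overline C_{\ell0}=\sigma_\ell\,{\rm sgn}\,s_\ell$ for $\ell\geq6$. Let $\mathbf y$ be the resulting rate errors in mas yr$^{-1}$, and let $\beta=\sum|s_\ell|\sigma_\ell$. The vector $\beta\boldsymbol\lambda-\mathbf y$ is annihilated by the weights of eq. (10). It therefore lies in the plane spanned by the rates due to $J_2$ and $J_4$, and suitable $\delta J_2$, $\delta J_4$ complete a field that mimics $\beta$. Eliminating $\beta$ from the three equations gives

$$\begin{aligned}\delta J_2&=-10^{-12}\,(0.790\,y_{\rm L}-1.147\,y_{\rm L2}+0.1005\,y_{\rm LR}),\\ \delta J_4&=-10^{-12}\,(0.390\,y_{\rm L}+1.729\,y_{\rm L2}-0.5608\,y_{\rm LR}).\end{aligned}\tag{12}$$

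For any errors of size at most $\sigma$ in the degrees $\ell\geq6$, Table 2 and eq. (5) bound $|y_{\rm L}|$, $|y_{\rm L2}|$ and $|y_{\rm LR}|$ by $141$, $243$ and $9{,}720$ times $10^9\sigma$. Thus $|\delta J_2|<1.4\,\sigma$ and $|\delta J_4|<5.95\,\sigma$. Both $|\delta\overline C_{20}|$ and $|\delta\overline C_{40}|$ are then below $2\sigma$, so the field is admissible and eq. (8) proves the claim. The argument also covers any profile with $\sigma_\ell\leq\sigma$ for $\ell\geq6$.

Under eq. (9) we have obtained

$$\boxed{9.42\times10^9\,\sigma\leq\delta\mu_{\min}({\rm L,L2,LR})\leq9.69\times10^9\,\sigma.}\tag{13}$$

A bias below $1\%$ can be guaranteed if $\sigma\leq1.03\times10^{-12}$, and cannot if $\sigma\geq1.07\times10^{-12}$. More than $80\%$ of it comes from the degrees 6 to 20. Even errors of $10^{-9}$ in every even zonal beyond degree 60 would add less than $0.1\%$.

Eq. (11) also holds for the pre-launch orbit ($a=7{,}828$ km, $i=71$ deg) and the weights used by Iorio (2009a). Its sum over all $\ell\geq6$ is below $36\times10^9$, so with the sigmas of EIGEN-GRACE02S the degrees up to 20 give less than $8\%$. The $4{,}443\%$ reported for that model would then require $\sigma_\ell>2\times10^{-8}$ at some higher degree, over ten thousand times the sigma at degree 20. It cannot be a physical effect. Numerical instability of Kaula's sums at high degree, already noticed by Iorio (2005b), is the likely cause.

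## 4. The smallest bias attainable with LARES 2

Consider the combination

$$(1+k_1)\,\delta\dot\Omega^{\rm L}+\delta\dot\Omega^{\rm LR2}+k_2\,\delta\dot\Omega^{\rm L2},\qquad k_1=1.7602\times10^{-3},\quad k_2=5.9138\times10^{-4}.\tag{14}$$

It cancels $J_2$ and $J_4$, and its relativistic signal is 61.46 mas yr$^{-1}$. It belongs to the family proposed by Iorio (2005a). We show that, for the orbits of Table 1, it is nearly optimal among all estimators based on the four nodes.

### 4.1. The upper bound

The tabulated $|s'_\ell|$ add up to $1.350\times10^6$. To bound the remaining terms, we must retain the near cancellation in $D_\ell$. Let unprimed elements refer to LAGEOS and primed ones to LARES 2, and put $x=|\cos i|$, $x'=\cos i'$, $X_\ell=X_\ell(e)$ and $Y_\ell=(a/a')^{\ell+3/2}X_\ell(e')$. Since $P'_\ell$ is odd,

$$D_\ell=n\left(\frac Ra\right)^\ell P_\ell(0)\Big\{(Y_\ell-X_\ell)P'_\ell(x')+X_\ell\left[P'_\ell(x')-P'_\ell(x)\right]\Big\}.\tag{15}$$

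The column $D_\ell$ of Table 2 follows from this form, with $\ln(a/a')=3.16656\times10^{-4}$ and $x'-x=-1.37903\times10^{-4}$.

Both $X_\ell$ and $Y_\ell$ lie between 1 and $(1-e)^{-\ell}$, so $|Y_\ell-X_\ell|\leq\ell e(1-e)^{-\ell}$. Between $x'$ and $x$, Section 2.1 gives $|P_\ell(0)P'_\ell|<0.76$. Legendre's equation and eq. (4) then give $|P_\ell(0)P''_\ell|<0.79\,\ell$ for $\ell\geq22$. By the mean value theorem,

$$|D_\ell|\leq3.2\times10^{-3}\,\ell\,n\times0.522^\ell,\qquad\ell\geq22.$$

Applying eq. (5) to the terms in $k_1$ and $k_2$, we find

$$|s'_\ell|\leq4.92\times10^7\sqrt{2\ell+1}\left(3.2\,\ell\times0.522^\ell+2.1\times0.532^\ell\right),\qquad\ell\geq22.$$

The first term of this series is below $1.5\times10^4$, and successive ratios are below 0.32. The tail is thus less than $0.023\times10^6$, and eq. (14) has $\delta\mu<1.38\times10^6\,\sigma$.

### 4.2. The lower bound

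Take

$$\delta\overline C_{\ell0}=\sigma\quad(\ell=6,8,10),\qquad\delta\overline C_{12,0}=\theta\sigma,\qquad\delta\overline C_{\ell0}=-\sigma\quad(\ell=14,16,18),$$

with no errors at higher degrees. By Table 2, this field biases eq. (10) by $(1.255-2.429\,\theta)\times10^9\sigma$ and eq. (14) by $(1.341-0.009\,\theta)\times10^6\sigma$. The two biases coincide at $\theta\approx0.52$, where their common value $\beta$ exceeds $1.33\times10^6\sigma$.

Now choose $\delta J_2$ and $\delta J_4$ from eq. (12). This changes neither bias, and the field is admissible by the estimates of Section 3. The rates of L, L2 and LR are shifted by $\beta\lambda_k$. Since eq. (14) is biased by the same $\beta$, the rate of LR2 must be shifted by $\beta\lambda_{\rm LR2}$. The field therefore mimics $\beta$ on all four nodes, and

$$\boxed{1.33\times10^6\,\sigma\leq\delta\mu_{\min}({\rm L,L2,LR,LR2})\leq1.38\times10^6\,\sigma.}\tag{16}$$

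In particular, no use of the node of LARES can improve on eq. (14) by as much as $4\%$.

### 4.3. Comparison with LAGEOS and LARES 2 alone

The $J_2$-free combination of this pair is $1.0006699\,\delta\dot\Omega^{\rm L}+\delta\dot\Omega^{\rm LR2}$. By Table 2, its sensitivities at $\ell=4,6,8$ are $(6.60,\,4.22,\,1.23)\times10^6$. The errors $\delta\overline C_{40}=2\sigma$ and $\delta\overline C_{60}=\delta\overline C_{80}=\sigma$ bias it by $\beta>18.6\times10^6\sigma$. The admissible value $\delta\overline C_{20}\approx-1.13\,\sigma$ makes the shift of the LAGEOS rate equal to $\beta\lambda_{\rm L}$, and the field then mimics $\beta$ on both nodes. Hence

$$\delta\mu_{\min}({\rm L,LR2})>18.6\times10^6\,\sigma.\tag{17}$$

Eq. (14) thus improves on every estimator based on these two rates by a factor greater than 13. Its weights differ from those of the plain sum by less than 0.002, so the gain leaves the non-gravitational errors essentially unchanged.

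## 5. Which orbits can remove all the even zonals?

### 5.1. A finite number of satellites

*For any finite constellation, $\delta\mu_{\min}=0$ if and only if it contains a polar orbit, or two orbits with equal $a$ and $e$ and supplementary inclinations.* Sufficiency is the known consequence of $P'_\ell$ being odd. We prove necessity through a more precise statement.

Divide the non-polar orbits into classes with equal $a$, $e$ and $|\cos i|$. In eq. (7), each class acts as one prograde orbit with net weight $\hat w=\sum w_k\,{\rm sgn}\cos i_k$. Discard the classes with $\hat w=0$. If any remain, and $q_*$ is their lowest perigee distance, then

$$\limsup_{\ell\to\infty}|s_\ell|^{1/\ell}=R/q_*.\tag{18}$$

To see this, group the remaining classes by $q$ and $i$. Within a group, the apogee distances $Q_j$ are distinct. On an eccentric orbit, the time distribution of $r$ has density $r/[\pi a\sqrt{(r-q)(Q-r)}]$. The eccentric members of a group therefore contribute

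$$\int_q^\infty r^{-\ell}(r-q)^{-1/2}F(r)\,dr$$

to $\sum\hat w h^{-1}\langle r^{-\ell-1}\rangle$. Below the smallest $Q_j$ we have $F(r)=\sum_jb_j(Q_j-r)^{-1/2}$, with all $b_j\neq0$. This function is analytic, and it is not identically zero because it diverges at the smallest $Q_j$. It thus vanishes at $q$ to some finite order $p\geq0$. By Laplace's method, the integral is asymptotic to a nonzero multiple of $q^{-\ell}\ell^{-p-1/2}$.

A circular member, if present, contributes a nonzero multiple of $q^{-\ell}$ and dominates. Each group therefore has a radial factor asymptotic to $Cq^{-\ell}\ell^{-\alpha}$, with $C\neq0$.

Among the groups with $q=q_*$, keep those with the smallest $\alpha$. Their inclinations $i_j\in(0,\pi/2)$ are distinct. Darboux's formula (Szegő 1975, Theorem 8.21.8) gives

$$P_\ell(0)P'_\ell(\cos i)=\frac{2(-1)^{\ell/2}}{\pi\sin^{3/2}i}\,\sin\left[\left(\ell+\tfrac12\right)i-\tfrac\pi4\right]+o(1).$$

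Consequently,

$$|s_\ell|=\left(\frac R{q_*}\right)^\ell\ell^{1/2-\alpha}\,\Big|\sum_jC_j\sin\left[\left(\ell+\tfrac12\right)i_j-\tfrac\pi4\right]+o(1)\Big|,\qquad C_j\neq0.$$

As a function of $\ell/2$, the trigonometric sum has distinct frequencies $2i_j\in(0,\pi)$. Its mean square is $\frac12\sum C_j^2>0$, so it does not tend to zero. This proves eq. (18).

If $\delta\mu_{\min}=0$, eq. (8) provides normalized weights with all $s_\ell=0$, and eq. (18) forces every net weight to vanish. Without polar orbits or supplementary pairs, this implies $\sum w_k\lambda_k=0$, contrary to the normalization.

### 5.2. Arbitrarily many prograde satellites

Consider finally circular orbits chosen freely in a window

$$K:\quad R<a_0\leq a\leq a_1,\qquad0<i_0\leq i\leq i_1<90\ {\rm deg},$$

with $a_0<a_1$ and $i_0<i_1$. Define $\Lambda=\sum|w_k|\lambda_k$. If the other errors in each node rate are bounded by a fraction $\epsilon$ of its relativistic rate, their worst-case effect on $\mu$ is $\Lambda\epsilon$.

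Regard $a$ and $i$ as radius and polar angle in $\mathbb R^5$, as in axially symmetric potential theory (Weinstein 1953). The Laplacian is

$$\Delta=\partial_a^2+\frac4a\,\partial_a+\frac1{a^2}\left(\partial_i^2+3\cot i\,\partial_i\right).$$

Put $g=a^{-7/2}$, let $H$ be harmonic in $K$ with $H=g$ on its boundary, and let $m=\max_KH/g$. *There are sequences of finite constellations in $K$ with $\delta\mu\to0$, and the smallest possible limit of $\Lambda$ along such a sequence is*

$$\Lambda_{\min}=\frac{m+1}{m-1}.\tag{19}$$

After division by $a^{1/2}$, the rates (1) and (2) are constant multiples of $g$ and of $u_\ell=a^{-\ell-2}P'_\ell(\cos i)$. The differentiated Legendre equation gives $\Delta u_\ell=0$, whereas $\Delta g=\frac74a^{-11/2}>0$. By the maximum principle, $H>g$ inside $K$, so $m>1$. We represent the weights by the measure $\eta$ with masses $w_k\lambda_k/g(a_k)$. Then $\int g\,d\eta=1$, $\Lambda=\int g\,|d\eta|$, and $s_\ell$ is a nonzero multiple of $\int u_\ell\,d\eta$.

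To attain eq. (19), let $O$ be a point where $H/g=m$, and let $\omega$ be the harmonic measure on the boundary seen from $O$. The measure

$$\eta=\frac{\omega-\delta_O}{H(O)-g(O)}$$

annihilates every $u_\ell$, is correctly normalized, and has $\Lambda=(m+1)/(m-1)$. Approximate $\omega$ weakly by finitely many positive point masses and renormalize. Each $s_\ell$ tends to zero, and eq. (5) gives $\delta\mu\to0$ by dominated convergence.

Conversely, suppose that $\delta\mu\to0$ and $\Lambda\to\Lambda_\infty<\infty$. A subsequence of the measures has a weak limit $\eta$ that annihilates every $u_\ell$, with $\int g\,d\eta=1$ and $\int g\,|d\eta|\leq\Lambda_\infty$. We use the following approximation theorem (see Gardiner 1995, Chapter 1). If a compact set has connected complement and satisfies an exterior cone condition, every continuous function on it that is harmonic inside is a uniform limit of harmonic polynomials.

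Extend $H$ as an odd function under $i\to\pi-i$, and apply the theorem to its Kelvin transform. The inverted window and its mirror image form a set in $\mathbb R^5$ that satisfies both hypotheses. Transform back, average over rotations about the axis, and take the odd part. This exhibits $H$ as a uniform limit of combinations of the $u_\ell$, so $\int H\,d\eta=0$. Since $g\leq H\leq mg$,

$$1=\int\left(g-\frac{2H}{m+1}\right)d\eta\leq\frac{m-1}{m+1}\,\Lambda_\infty,$$

which completes the proof.

As an example, take altitudes from 700 to 1,450 km. Then $z=(a_1/a)^3$ lies in $[1,1.353]$, and $g$ is proportional to $z^{7/6}$. The chord of this convex function is harmonic and lies above it, so it also bounds $H$. Thus $m-1\leq\frac18\cdot\frac7{36}\cdot0.353^2<0.0031$, and $\Lambda_{\min}>640$. Low prograde satellites alone can become independent of the even zonals only at the price of amplifying the other errors several hundred times.

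## 6. Conclusions

We have determined the limit that the even zonals of all degrees impose on measurements of the Lense-Thirring effect from secular node rates. For LAGEOS, LAGEOS II and LARES it is $0.94-0.97\%$ for each $10^{-12}$ of uncertainty in the normalized coefficients. The estimate of $100-1{,}000\%$ is excluded, and so is any improvement from processing the same three rates differently.

With LARES 2 the limit is more than 6,800 times lower, and eq. (14) attains it within $4\%$. That combination keeps the bias below $0.1\%$ for $\sigma\leq7\times10^{-10}$. It keeps it below $1\%$ for $\sigma\leq7\times10^{-9}$, over 3,000 times the sigmas of EIGEN-GRACE02S at degrees 6 to 20. Exact cancellation with finitely many nodes requires the configurations of Van Patten & Everitt (1976) or Ciufolini (1986), that is, a polar orbit or a supplementary pair.

These results concern only the even zonal part of the error budget. They do not cover tides, non-gravitational forces or errors in the measured elements, and the lower bounds do not apply to analyses that use observables other than the secular node rates. The constants in eqs. (14), (16) and (17) depend sensitively on the small mismatch between LAGEOS and LARES 2. In a data reduction they should be recomputed from the mean elements of the interval analyzed, with the second-order corrections to the precessions included.
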